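# Paths have the most zero forcing sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer et al. conjectured in 2018 that no graph on $n$ vertices has more zero forcing sets of any given size than the path $P_n$. We prove this conjecture and determine all cases of equality. We also prove that the cycle is extremal among 2-edge-connected graphs. A conjecture of Curtis, Gan, Haddock, Lawrence and Spiro on random zero forcing sets follows. The proof is a counting recursion, one step of which resembles the greedy footprinting step of Brešar, Henning and Rall.

## 1. Introduction

Colour a set $S$ of vertices of a graph $G$ blue and the other vertices white. A blue vertex with exactly one white neighbour may *force* that neighbour to become blue. The set $S$ is *zero forcing* if repeated forcing turns every vertex blue. Let $z(G;k)$ be the number of zero forcing sets of size $k$. Throughout, $\binom ab=0$ unless $0\le b\le a$.

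**Conjecture (Boyer et al. [1]).** Every graph $G$ on $n$ vertices satisfies $z(G;k)\le z(P_n;k)$ for all $k$.

### Previous results

The conjecture was known in the following cases.

- Boyer et al. [1] proved it for graphs with a Hamiltonian path.
- Curtis et al. [5] proved it for minimum degree $\delta\ge\log_2n+2\log_2\log_2n$, and also when $\delta\ge3$ and $k\le(2\delta)^{-1/\delta}n^{1-1/\delta}$.
- Menon and Singh [7] proved it for several classes, including outerplanar graphs and threshold graphs.
- German [6] proved it in 2026 for distance-hereditary graphs, and for graphs whose split decomposition has only prime bags of order at most six. That paper also gives a conditional extension allowing one further prime bag.

For general graphs, two weaker statements were known. Swanson and Ufferman [8] proved that some set of size $\lfloor (n-1)/2\rfloor$ is not zero forcing. Next, let $\pi_G(p)$ be the probability that a random set, containing each vertex independently with probability $p$, is zero forcing, and define the threshold $p(G)$ by $\pi_G(p(G))=1/2$. Curtis et al. [5] proved that $p(G)=\Omega(n^{-1/2})$. They conjectured that $\pi_G(p)<\pi_{P_n}(p)$ whenever $G\not\cong P_n$ and $0<p<1$, and proved this for large trees.

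### New results

**Theorem 1.** For every graph $G$ on $n\ge1$ vertices and every $k$,
$$z(G;k)\le z(P_n;k)=\binom nk-\binom{n-k-1}{k}.$$
If $G$ is not a path, the inequality is strict for every $k$ with $1\le k<n/2$.

For $k\ge n/2$ the right side is $\binom nk$, so equality then just says that every $k$-set is zero forcing.

**Theorem 2.** For every 2-edge-connected graph $G$ on $n\ge3$ vertices and every $k$,
$$z(G;k)\le z(C_n;k)=\binom nk-\binom{n-k}{k}-\binom{n-k-1}{k-1}.$$

**Corollary 3.** If $G$ has $n$ vertices and is not a path, then $\pi_G(p)<\pi_{P_n}(p)$ for all $0<p<1$. In particular,
$$p(G)>p(P_n)=\big(\sqrt{\ln2}+o(1)\big)\,n^{-1/2}.$$

### Method

Brešar, Henning and Rall [3] study *legal sequences*, in which each vertex *footprints* a neighbour not covered earlier. To build long legal sequences in regular graphs [3, §6], they repeatedly use connectivity to find a vertex with one neighbour inside the covered region and another outside it.

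We use a similar step to count obstructions to zero forcing. We grow a set $W$ that is to stay white, and consider a vertex $v\notin W$ with exactly one edge to $W$. If $v$ is white, it joins $W$. If $v$ is blue, it footprints a new neighbour, which joins $W$ and stops $v$ from forcing. These choices use one and two vertices respectively, which gives the Fibonacci recursion of the path.

The difficulty is to guarantee that a new neighbour always exists. We do so by maintaining 2-edge-connectivity. If deleting $v$ would create a bridge, then the graph contains a 2-edge-connected subgraph with only two outside neighbours. Lemma 8 removes such a subgraph without loss in the count.

## 2. Preliminaries

### Fibonacci polynomials

For polynomials in $x$, write $P\succeq Q$ if $P-Q$ has nonnegative coefficients. Define
$$f_0=0,\qquad f_1=1,\qquad f_j=f_{j-1}+xf_{j-2}\quad(j\ge2),$$
and put $\ell_j=f_{j+1}+xf_{j-1}$ for $j\ge1$. Then $f_j=\sum_k\binom{j-k-1}{k}x^k$. The coefficient of $x^k$ in $f_j$ is positive exactly when $0\le k\le (j-1)/2$.

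Induction on $a\ge0$ gives
$$
\begin{aligned}
f_{a+b}&=f_{a+1}f_b+xf_af_{b-1} &&(b\ge1),\\
\ell_{a+b}&=f_{a+1}\ell_b+xf_a\ell_{b-1} &&(b\ge2).
\end{aligned}\tag{1}
$$
Since $f_j\succeq f_{j-1}$, we have $(1+x)f_j\succeq f_{j+1}$ for $j\ge1$. Hence, for $d\ge0$ and $j\ge1$,
$$(1+x)^df_j\succeq f_{j+d},\qquad\text{and in particular}\qquad(1+x)^d\succeq f_{d+2}.\tag{2}$$

The *weight* of a family of sets is the sum of $x^{|S|}$ over its members $S$.

### Forts and safe sets

Graphs are simple. Multigraphs may have parallel edges but no loops. Let $e_H(u,F)$ be the number of edges of $H$ from a vertex $u$ to a set $F$, counted with multiplicity. We write $T+u$ for $T\cup\{u\}$.

A *fort* of a multigraph $H$ is a nonempty set $F\subseteq V(H)$ such that $e_H(u,F)\ne1$ for every $u\notin F$. A union of forts is a fort.

The next lemma is known; see [2] for sequences and [4] for forts. Its proof resembles the reversal argument of [3, §8].

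**Lemma 4.** For a graph $G$ and $S\subseteq V(G)$, the following are equivalent.

1. $S$ is zero forcing.
2. $V(G)\setminus S$ has an ordering $v_1,\dots,v_t$ in which each $v_i$ has a neighbour $u_i\notin\bigcup_{j<i}N[v_j]$.
3. $S$ meets every fort.

*Proof.* The condition on $u_i$ says exactly that $u_i$ can force $v_i$ when the white set is $\{v_1,\dots,v_i\}$. So the orderings in statement 2 are the forcing orders read backwards, and statements 1 and 2 are equivalent.

Given such an ordering, suppose a fort $F$ avoids $S$, and let $v_i$ be its last vertex. Then $u_i\notin F$ and $e_G(u_i,F)=1$, a contradiction. Conversely, if forcing stops with some vertices white, those vertices form a fort avoiding $S$. ∎

Let $W\subseteq V(H)$, possibly empty. Call $S\subseteq V(H)$ *safe for $(H,W)$* if some fort contains $W$ and avoids $S$. Such a fort is a *witness* for $S$. Let $R(H,W)$ be the weight of the family of safe sets, and put $R(H)=R(H,\varnothing)$. The graph with no vertices has $R=0$.

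By Lemma 4, a graph $G$ on $n$ vertices has
$$R(G)=\sum_k\left(\binom nk-z(G;k)\right)x^k.$$
The non-forcing sets of a path are the independent sets containing neither end. The non-forcing sets of a cycle are its independent sets. Thus $R(P_n)=f_n$ and $R(C_n)=\ell_n$. The inequalities of Theorems 1 and 2 therefore read $R(G)\succeq f_n$ and $R(G)\succeq\ell_n$.

### Connectivity

A nonempty multigraph is *2-edge-connected* if at least two edges cross every partition of its vertices into two nonempty parts. In particular, a single vertex is 2-edge-connected.

For nonempty $W\subseteq V(H)$, let $H/W$ be obtained by identifying $W$ to one vertex $r$, deleting loops and keeping parallel edges. This operation preserves 2-edge-connectivity. Forts of $H$ containing $W$ correspond to forts of $H/W$ containing $r$, so
$$R(H,W)=R(H/W,\{r\}).\tag{3}$$

**Lemma 5.** Let $C$ be a connected multigraph with a bridge, and let $r\in V(C)$. There is a set $X\not\ni r$ such that $C[X]$ is 2-edge-connected and exactly one edge leaves $X$.

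*Proof.* Choose a minimal set $X\not\ni r$ with exactly one leaving edge. Suppose $X$ has a partition into nonempty parts $X_1,X_2$ crossed by at most one edge, where the edge leaving $X$ starts in $X_1$. Then at most one edge leaves $X_2$. Since $C$ is connected, exactly one does, contradicting minimality. ∎

A *piece with ends $(p,q)$* in $H$ is a set $X\subseteq V(H)$ such that:

- $H[X]$ is 2-edge-connected;
- the neighbours of $X$ outside $X$ are exactly the two distinct vertices $p,q$;
- $e_H(q,X)=1$.

**Lemma 6.** Let $H$ be 2-edge-connected, let $v\in V(H)$, let $C$ be a component of $H-v$, and let $r\in V(C)$. Then either $C$ is 2-edge-connected, or $H$ has a piece $X\not\ni r$ with ends $(v,q)$ for some $q$.

*Proof.* If $C$ has a bridge, take $X$ from Lemma 5. One edge of $C$ leaves $X$; let $q$ be its end outside $X$. At least one more edge of $H$ leaves $X$, and every such edge ends at $v$. ∎

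## 3. The rooted inequality

Both main theorems will follow from this statement.

**Theorem 7.** Let $H$ be a 2-edge-connected multigraph, let $\varnothing\ne W\subseteq V(H)$, and put $m=|V(H)\setminus W|$. Then
$$R(H,W)\succeq f_{m+2}.$$

We prove it by induction on $m$, using the following reduction. Given a piece $X$ with ends $(p,q)$, put $K=H-X$ and define
$$H'=K+\text{one new edge }pq,\qquad H''=K/\{p,q\}.$$
Let $c$ be the identified vertex of $H''$. Since $e_H(q,X)=1$, we have $H'\cong H/(X+p)$. Also $H''\cong H/(X+p+q)$. So if $H$ is 2-edge-connected, then $H'$ and $H''$ are too.

**Lemma 8.** Let $X$ be a piece of $H$ with ends $(p,q)$, and let $a=|X|$. Assume that Theorem 7 holds whenever $m\le a$. Let $W=\varnothing$, or let $W=\{r\}$ with $r\notin X+p$. Then
$$R(H,W)\succeq f_{a+1}\,R(H',W)+xf_a\,R(H'',W).$$
If $r=q$, then $W$ is read as $\{c\}$ in $H''$.

*Proof.* All safe sets and witnesses in this proof are taken with respect to $W$. For $Y\subseteq V(K)$, let $g(Y)$ be the weight of the family of sets $A\subseteq X$ for which $Y\cup A$ is safe in $H$. Then
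$$R(H,W)=\sum_{Y\subseteq V(K)}x^{|Y|}g(Y).$$

**Step 1: extensions into $X$.** Choose a neighbour $s\in X$ of $p$ and let $t\in X$ be the neighbour of $q$. Possibly $s=t$.

For $B\subseteq\{p,q\}$ and $M\subseteq X$, call $A\subseteq X$ *$(B,M)$-good* if there is a set $D$ with
$$M\subseteq D\subseteq X\setminus A,\qquad e_H(u,B\cup D)\ne1\quad\text{for all }u\in X\setminus D.$$
Theorem 7 gives the following lower bounds on the weight of the good sets.

| $B$ | $M$ | Apply Theorem 7 to | Lower bound |
|---|---|---|---|
| $\{p,q\}$ | $\varnothing$ | $H[X+p+q]/\{p,q\}$ | $f_{a+2}$ |
| $\{p\}$ | $\{t\}$ | $H[X+p]/\{p,t\}$ | $f_{a+1}$ |
| $\{q\}$ | $\{s\}$ | $H[X+q]/\{q,s\}$ | $f_{a+1}$ |
| $\varnothing$ | $\{s,t\}$ | $H[X]/\{s,t\}$ | $f_a$ |

In each row the fort is required to contain the identified vertex, and there are at most $a$ other vertices. If $s=t$, the last row gives $f_{a+1}\succeq f_a$.

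All four multigraphs are 2-edge-connected. The first is $H[X]$ with a new vertex joined to it by at least two edges. The next two are $H[X]$ with possibly some edges added. The last is obtained from $H[X]$ by identification.

Below we extend a set $F\subseteq V(K)$ to $F\cup D$, using $B=F\cap\{p,q\}$. The fort condition on $X$ then holds by the choice of $D$. Vertices of $K-\{p,q\}$ have no neighbours in $D$. So if $F$ comes from a fort of $H'$ or $H''$, only $p$ and $q$ need to be checked.

**Step 2: lifting forts.** Call a fort of $H'$ *balanced* if it contains both or neither of $p,q$. Call $Y\subseteq V(K)$ *balanced* if it has a balanced witness in $H'$. We prove three facts.

**(a)** *If $Y$ is balanced, then $g(Y)\succeq f_{a+2}=f_{a+1}+xf_a$.*

Let $F$ be a balanced witness. If $p,q\in F$, use the first row of the table. If $p,q\notin F$, then $F$ is a fort of $H$ avoiding $X$, so $g(Y)=(1+x)^a\succeq f_{a+2}$.

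**(b)** *If $Y$ is safe in $H'$, then $g(Y)\succeq f_{a+1}$.*

By (a), we may assume that a witness $F$ contains exactly one of $p,q$. Suppose $p\in F$ and $q\notin F$. The new edge gives $e_{H'}(q,F)\ge1$, and so $e_{H'}(q,F)\ge2$. Use the second row. Since $t\in D$,
$$e_H(q,F\cup D)\ge e_K(q,F)+1=e_{H'}(q,F)\ge2.$$
Thus $F\cup D$ is a fort of $H$. If $q\in F$ and $p\notin F$, the same argument applies with the third row.

**(c)** *Suppose $T\subseteq V(K)\setminus\{p,q\}$ has a witness $F$ in $H''$ with $c\notin F$. Then $g(Y)\succeq f_a$ for every $Y\subseteq T+p+q$.*

Put $i=e_K(p,F)$ and $j=e_K(q,F)$. Then $i+j=e_{H''}(c,F)\ne1$. If $i=0$ or $j=0$, then neither equals $1$, so $F$ is a fort of $H$ and $g(Y)=(1+x)^a$. Otherwise use the last row. Each of $p,q$ has a neighbour in $F$ and another in $D$, so $F\cup D$ is a fort of $H$.

**Step 3: an injection.** Define the surplus
$$\sigma(Y)=\begin{cases}g(Y)-f_{a+1}&\text{if $Y$ is safe in }H',\\ g(Y)&\text{otherwise.}\end{cases}$$
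By (b), $\sigma(Y)\succeq0$. Moreover,
$$R(H,W)=f_{a+1}R(H',W)+\sum_Yx^{|Y|}\sigma(Y).$$
It therefore suffices to find an injection $\varphi$ from the safe sets of $H''$ to subsets of $V(K)$ such that
$$x^{|\varphi(Z)|}\sigma(\varphi(Z))\succeq x^{|Z|+1}f_a.\tag{4}$$

Let $Z$ be safe in $H''$, and put $T=Z\setminus\{c\}$. There are four cases.

1. *$c\notin Z$ and $T$ is balanced.* Put $\varphi(Z)=T$. Then (4) follows from (a).

2. *$c\notin Z$ and $T$ is not balanced.* A witness for $Z$ containing $c$ would give a balanced witness for $T$ on replacing $c$ by $p,q$. So every witness for $Z$ avoids $c$, and (c) applies.

   At least one of $T+p$ and $T+q$ is not safe in $H'$. Indeed, suppose they have witnesses $F_1$ and $F_2$ respectively. Both are witnesses for $T$, so neither is balanced. Hence $q\in F_1$ and $p\in F_2$. Then $F_1\cup F_2$ is a balanced witness for $T$, a contradiction.

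   Let $\varphi(Z)$ be one of $T+p$, $T+q$ that is not safe in $H'$. It has size $|Z|+1$, so (4) follows from (c).

3. *$c\in Z$ and $T+p+q$ is not safe in $H'$.* Put $\varphi(Z)=T+p+q$. It has size $|Z|+1$, so (4) follows from (c).

4. *$c\in Z$ and $T+p+q$ is safe in $H'$.* A witness for $T+p+q$ contains neither $p$ nor $q$, so $T+p$ is balanced. Put $\varphi(Z)=T+p$. It has size $|Z|$, so (4) follows from (a).

When $r=q$, every witness in $H''$ contains $c$, and only case 1 occurs.

In every case $T=\varphi(Z)\setminus\{p,q\}$. So the only possible collision is $\varphi(T)=\varphi(T+c)=T+p$, arising from cases 2 and 4. But the image in case 2 is not safe in $H'$, whereas the image in case 4 is. Hence $\varphi$ is injective. ∎

**Proof of Theorem 7.** We use induction on $m$. If $m=0$, then $R(H,W)=1=f_2$. Let $m\ge1$. By (3), we may assume that $W=\{r\}$.

If $\{r\}$ is a fort, then $R(H,W)=(1+x)^m\succeq f_{m+2}$. Otherwise some vertex $v$ has exactly one edge to $r$. Let $C$ be the component of $H-v$ containing $r$. Lemma 6 gives two cases.

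*Case 1: $H$ has a piece $X\not\ni r$ with ends $(v,q)$.* Put $a=|X|$. Since $r,v\notin X$, we have $1\le a\le m-1$, so Lemma 8 is available. The multigraphs $H'$ and $H''$ are 2-edge-connected, and have $m-a$ and $m-a-1$ vertices outside $W$. By induction and (1),
$$R(H,W)\succeq f_{a+1}f_{m-a+2}+xf_af_{m-a+1}=f_{m+2}.$$

*Case 2: $C$ is 2-edge-connected.* At least two edges leave $V(C)$. They all end at $v$, and exactly one starts at $r$. So $v$ has a neighbour $w\in V(C)\setminus\{r\}$. This is the vertex that $v$ footprints.

By induction, the safe sets not containing $v$ have weight at least
$$R(H,\{r,v\})\succeq f_{m+1}.$$

Now let $F$ be a fort of $C$ containing $r$ and $w$. It is also a fort of $H$, since $v$ has at least two edges to it and the other vertices outside $C$ have none. Put $h=|V(C)|$. There are $m-h$ vertices outside $V(C)+v$, and any subset of them avoids $F$. By induction and (2), the safe sets containing $v$ have weight at least
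$$x(1+x)^{m-h}R(C,\{r,w\})\succeq x(1+x)^{m-h}f_h\succeq xf_m.$$

Adding the two bounds gives $R(H,W)\succeq f_{m+1}+xf_m=f_{m+2}$. ∎

From now on, Lemma 8 holds for every $a$.

## 4. Proof of Theorem 2

We show by induction on $n\ge1$ that every 2-edge-connected multigraph $H$ on $n$ vertices has $R(H)\succeq\ell_n$. For $n=1$ both sides equal $1$. Let $n\ge2$.

Suppose $H$ has a piece of size $a$. Then $n-a\ge2$. Lemma 8 with $W=\varnothing$, induction and (1) give
$$R(H)\succeq f_{a+1}\ell_{n-a}+xf_a\ell_{n-a-1}=\ell_n.$$

Suppose instead that $H$ has no piece. Choose a vertex $v$ and a component $C$ of $H-v$, and put $h=|V(C)|$. By Lemma 6, $C$ is 2-edge-connected. Choose two distinct edges from $v$ to $C$, with ends $w,w'\in V(C)$, possibly equal. Every fort of $C$ containing $w,w'$ is a fort of $H$. By Theorem 7 and (2), the safe sets containing $v$ have weight at least
$$x(1+x)^{n-1-h}R(C,\{w,w'\})\succeq x(1+x)^{n-1-h}f_h\succeq xf_{n-1}.$$
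The safe sets not containing $v$ have weight at least $R(H,\{v\})\succeq f_{n+1}$. The two bounds sum to $\ell_n$. ∎

## 5. Proof of Theorem 1

It remains to handle bridges. The case $a=1$ of the next lemma is the leaf recursion of Menon and Singh [7].

**Lemma 9.** Let $G$ be a graph and $X\subseteq V(G)$. Suppose that $G[X]$ is 2-edge-connected and that exactly one edge $tq$ leaves $X$, where $t\in X$. Put $a=|X|$ and $K=G-X$. Then
$$R(G)\succeq f_{a+1}\big(R(K)+xR(K-q)\big).$$

*Proof.* Here $W=\varnothing$. For $Y\subseteq V(K)$, let $g(Y)$ be the weight of the sets $A\subseteq X$ for which $Y\cup A$ is safe in $G$. By Theorem 7, the sets $A\subseteq X$ that avoid some fort $D\ni t$ of $G[X]$ have weight at least $f_{a+1}$.

Let $Y$ be safe in $K$, with witness $F$. If $q\in F$, then $F\cup D$ is a fort of $G$ for each such $D$, so $g(Y)\succeq f_{a+1}$. If $q\notin F$, then $F$ itself is a fort of $G$, so
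$$g(Y)=(1+x)^a\succeq(1+x)f_{a+1}.\tag{5}$$
Put $\sigma(Y)=g(Y)-f_{a+1}$ if $Y$ is safe in $K$, and $\sigma(Y)=g(Y)$ otherwise. Then $\sigma(Y)\succeq0$ and
$$R(G)=f_{a+1}R(K)+\sum_{T\subseteq V(K-q)}x^{|T|}\big(\sigma(T)+x\,\sigma(T+q)\big).$$

Let $T$ be safe in $K-q$, with witness $F$. If $T+q$ is safe in $K$, then $T$ has a witness in $K$ avoiding $q$, so $\sigma(T)\succeq xf_{a+1}$ by (5). Otherwise $F$ is not a fort of $K$, which means that $e_K(q,F)=1$. Then $F\cup D$ is a fort of $G$ for each $D$ as above, so $\sigma(T+q)\succeq f_{a+1}$.

In both cases $T$ contributes at least $x^{|T|+1}f_{a+1}$ to the sum. ∎

### The inequality

We prove $R(G)\succeq f_n$ by induction on $n$. The cases $n=0,1$ are immediate. Let $n\ge2$.

If $G$ is disconnected, take a component with $j<n$ vertices. Its forts are forts of $G$, so
$$R(G)\succeq(1+x)^{n-j}f_j\succeq(1+x)f_{n-1}\succeq f_n.\tag{6}$$

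If $G$ is 2-edge-connected, Theorem 2 gives
$$R(G)\succeq\ell_n=f_n+2xf_{n-1}.\tag{7}$$

Otherwise $G$ is connected and has a bridge. Take $X$ from Lemma 5, and put $a=|X|$ and $b=n-a$, so that $a,b\ge1$. Lemma 9, induction and (1) give
$$R(G)\succeq f_{a+1}(f_b+xf_{b-1})=f_n+x^2f_{a-1}f_{b-1}.\tag{8}$$
This proves the inequality.

### Strictness

Suppose $G$ is not a path and $1\le k\le(n-1)/2$. We show by induction on $n$ that the coefficient of $x^k$ in $R(G)-f_n$ is positive.

If a single vertex is zero forcing, then at each step only the most recently coloured vertex can force, and the graph is a path. So $z(G;1)=0<2=z(P_n;1)$. We may thus assume $k\ge2$, and hence $n\ge5$.

Three cases follow from the bounds already proved.

- If $G$ is disconnected, (6) gives $R(G)-f_n\succeq(1+x)f_{n-1}-f_n=x^2f_{n-3}$.
- If $G$ is 2-edge-connected, (7) gives $R(G)-f_n\succeq2xf_{n-1}$.
- If $G$ is connected, has a bridge and has no leaf, then (8) gives $R(G)-f_n\succeq x^2f_{a-1}f_{b-1}$ with $a,b\ge2$. This polynomial has degree $\lfloor a/2\rfloor+\lfloor b/2\rfloor\ge\lfloor(n-1)/2\rfloor$.

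Each of these three polynomials has a positive coefficient of $x^k$.

Now let $G$ be connected with a leaf $y$, and let $q$ be the neighbour of $y$. Lemma 9 gives
$$R(G)\succeq R(G-y)+xR(G-y-q).$$
If $G-y-q$ is not a path, induction applied to the second term finishes the proof, since $1\le k-1\le(n-3)/2$.

Suppose $G-y-q$ is a path $u_1\cdots u_{n-2}$. Then $G-y$ is not a path, since otherwise $q$ would be one of its ends and $G$ would be a path. If $k\le(n-2)/2$, induction applied to the first term finishes the proof.

The remaining case is $n=2k+1$. The coefficient of $x^k$ in $f_n$ is then $1$, so we need two non-forcing $k$-sets. Put $O=\{u_1,u_3,\dots,u_{2k-1}\}$. If $e_G(q,O)\ne1$, then $O$ is a fort of size $k$, and $k+1$ sets of size $k$ avoid it.

Otherwise let $u_i$ be the unique neighbour of $q$ in $O$. Then $O+y$ is a fort of size $k+1$. Its complement is a non-forcing $k$-set containing $q$.

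If $q$ has a neighbour of even index, reverse the path if necessary so that one such index exceeds $i$. Reversal preserves $O$. If $q$ has no such neighbour, then $u_i$ is not an end of the path, because $G$ is not a path. In either case, the largest index $j$ of a neighbour of $q$ satisfies $2\le j\le2k-2$. Put
$$F=\{y,q,u_{j-1}\}\cup\{u_h:h<j,\ h\text{ odd}\}.$$
Each $u_h\notin F$ with $h<j$ has both of its path neighbours in $F$. The vertex $u_j$ has the neighbours $q$ and $u_{j-1}$ in $F$. No $u_h$ with $h>j$ has a neighbour in $F$. So $F$ is a fort, and
$$|F|=2+\lceil j/2\rceil\le k+1.$$
Hence some $k$-set avoids $F$. It does not contain $q$, so it is a second non-forcing $k$-set. ∎

## 6. Proof of Corollary 3

We have $\pi_G(p)=\sum_kz(G;k)p^k(1-p)^{n-k}$. By Theorem 1, each term is at most the corresponding term for $P_n$. If $G$ is not a path, then $z(G;1)=0<z(P_n;1)$, so the inequality is strict for $0<p<1$. Since $\pi_G$ is increasing, $p(G)>p(P_n)$.

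For the asymptotics, put $x=p/(1-p)$ and $\alpha,\beta=(1\pm\sqrt{1+4x})/2$. Then
$$1-\pi_{P_n}(p)=(1-p)^nf_n(x)=(1-p)^n\,\frac{\alpha^n-\beta^n}{\alpha-\beta}.$$
As $p\to0$, we have $(1-p)\alpha=1-p^2+O(p^3)$ and $\beta=O(p)$. So for fixed $\lambda>0$ and $p=\lambda/\sqrt n$, the displayed expression tends to $e^{-\lambda^2}$. It follows that $\sqrt n\,p(P_n)\to\sqrt{\ln2}$. ∎
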